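# Cliques maximize copies of every non-matching hypergraph with a fractional perfect matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meir proved that if a graph $H$ has a fractional perfect matching and is not a matching, then for large $n$ the clique $K_n$ contains more copies of $H$ than any other graph with $\binom n2$ edges. We prove this for hypergraphs of every uniformity $r$, with a linear stability term, for all $n\ge C_r v(H)^2$. This threshold is optimal up to the constant. For graphs we also treat every sufficiently large number of edges, and find the exact maximum whenever $H$ has no single-edge component. The colex graph is not always extremal.

## 1. Introduction

For $r$-uniform hypergraphs ($r$-graphs) $H$ and $G$, let $\operatorname{emb}(H,G)$ count the injections $V(H)\to V(G)$ that map edges to edges. Let $\operatorname{emb}(H,m)$ be its maximum over all $G$ with $m$ edges, and call the maximizers *extremal*. Throughout, $H$ has $v$ vertices, none isolated, and $d_u$ is the degree of $u$ in $H$. Isolated vertices of $G$ are ignored. We write $(x)_v=x(x-1)\cdots(x-v+1)$.

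A *fractional perfect matching* is a system of edge weights $w_e\ge0$ with $\sum_{e\ni u}w_e=1$ for every vertex $u$. Call $H$ **admissible** if it has one and is not a matching. A graph has a fractional perfect matching exactly when its fractional independence number is $v/2$.

### Previous results

When $H$ is complete, $\operatorname{emb}(H,m)$ is given by the Kruskal–Katona theorem. Lovász's version says that $\operatorname{emb}(H,\binom xr)\le(x)_v$ for real $x\ge v$, and Keevash [7] proved stability for it.

Alon [1] for graphs, and Friedgut and Kahn [5] in general, proved that $\operatorname{emb}(H,m)=\Theta(m^{\rho^*})$, where $\rho^*$ is the fractional edge-cover number. Kuang, Sun, Wang and Zeng [8] proved that $\operatorname{emb}(H,m)/m^{\rho^*}$ converges. For admissible graphs, Alon obtained $\operatorname{emb}(H,m)=(1+O(m^{-1/2}))(2m)^{v/2}$. Bollobás and Sarkar [3] proved exact results for paths of length three and four.

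To our knowledge, the best exact result for general admissible graphs is the following. Its proof uses stability results from [2, 6].

**Theorem (Meir [9]).** *For a graph $H$, the clique $K_n$ is the unique extremal graph with $\binom n2$ edges for all sufficiently large $n$ if and only if $H$ is admissible.*

This theorem concerns only graphs, states no bound on $n$, and covers only $m=\binom n2$. We remove each of these restrictions.

### New results

Let $\operatorname{dist}(G)=\min_{K\subseteq V(G)}|E(G)\triangle\binom Kr|$ be the edit distance from $G$ to a clique.

**Theorem 1.** *For every $r\ge2$ there are $c,C>0$, depending only on $r$, with the following property. If $H$ is an admissible $r$-graph and $G$ is an $r$-graph with $m=\binom xr$ edges, where $x\ge Cv^2$ is real, then*
$$\operatorname{emb}(H,G)\le (x)_v\,\exp\big(-c\operatorname{dist}(G)/m\big).$$

**Corollary 2.** *If $H$ is an admissible $r$-graph, then $K_n^{(r)}$ is the unique extremal $r$-graph with $\binom nr$ edges for every $n\ge Cv^2$. If $H$ is not admissible, this conclusion fails for all large $n$. For every $r$, the order $v^2$ is best possible.*

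*Proof.* The first claim is immediate from Theorem 1. If $H$ has no fractional perfect matching, then $\rho^*>v/r$, so cliques are not extremal by [5]. If $H$ is a matching, then a matching is extremal.

For sharpness, let $H$ be $K_{r+1}^{(r)}$ together with $(v-r-1)/r$ isolated edges. Let $G$ be $K_{n-1}^{(r)}$ together with $\binom{n-1}{r-1}$ isolated edges, where $n\ge v$. Put $N=(n-1)_{r-1}(n-1)_{v-r}$. Then
$$\operatorname{emb}(H,G)\ge(n-1)_v+(v-r-1)N,$$
whereas
$$(n)_v=(n-1)_v+v(n-1)_{v-1}\le(n-1)_v+v\Big(1-\frac{v-r}{n-1}\Big)N.$$
So $G$ beats the clique whenever $v\le n\le v(v-r)/(r+1)$. ∎

Now let $r=2$ and $m=\binom n2+t$ with $1\le t\le n-1$. Define three graphs.

- $Q_m$, the colex graph, is $K_n$ plus one vertex of degree $t$.
- $R_m$ is $K_n$ with $t$ pairwise disjoint pendant edges attached.
- $T_n$ is $K_{n+1}$ minus the edges of a triangle. It has $m$ edges when $t=n-3$.

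**Theorem 3.** *Let $H$ be an admissible graph, and let $m$ be sufficiently large in terms of $H$.*

**(a)** *Suppose that $t=n-3$ and $H$ is triangle-free. If $\Delta(H)\ge3$, the unique extremal graph is $T_n$. If $\Delta(H)=2$, the extremal graphs are $T_n$ and $Q_m$.*

*Outside the situation in (a), the following hold.*

**(b)** *If $H$ has no leaf, then $Q_m$ is extremal, and it is the only extremal graph if $t\ge\delta(H)$.*

**(c)** *If $H$ has a leaf that is not in a $K_2$ component, then $Q_m$ or $R_m$ is extremal.*

**(d)** *If $H$ has leaves and all lie in $K_2$ components, then every extremal graph is $Q_m$ or has $K_n$ as a component.*

**(e)** *If $\varepsilon>0$, $t\ge\varepsilon n$ and $m\ge m_0(H,\varepsilon)$, then $Q_m$ is the unique extremal graph.*

Let $\lambda_i$ be the number of independent sets of $i$ leaves of $H$. Direct counting gives
$$\operatorname{emb}(H,Q_m)=(n)_v+\sum_u(t)_{d_u}(n-d_u)_{v-1-d_u},\qquad \operatorname{emb}(H,R_m)=\sum_{i\ge0}\lambda_i(t)_i(n-i)_{v-2i}.$$
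In case (a), Section 4.3 shows that $\operatorname{emb}(H,T_n)=\operatorname{emb}(H,Q_m)+\sum_u(d_u)_3(n-3)_{v-4}$.

Theorems 1 and 3 therefore give $\operatorname{emb}(H,m)$ explicitly, for all large $m$, for every admissible graph without a $K_2$ component. This includes every connected admissible graph.

Both alternatives in (c) occur. For $K_4$ with a pendant edge at each vertex, the formulas show that the better graph changes from $R_m$ to $Q_m$ at $t\sim\sqrt{3n/2}$. Part (d) is a structural reduction rather than a formula, and the remark at the end of the paper explains why.

The use of Shearer's inequality follows [5]. Extracting linear stability from its entropy proof is an idea of Ellis, Friedgut, Kindler and Yehudayoff [4]. We need constants independent of $H$, and we add a switching argument that passes from homomorphisms to embeddings with no additive error. The edge-moving comparison in Section 4 is also used in [9].

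## 2. Stability for homomorphisms

In Sections 2 and 3, **all implied constants depend only on $r$**. Logarithms are natural, and $U_A$ is the uniform distribution on $A$. We identify random variables with their laws.

We use the Hellinger metric $d(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_2$ and its standard properties:

- It does not increase on taking marginals, and it is subadditive over products.
- It is unchanged when a coordinate is appended to both laws by the same Markov kernel.
- $d(\mu,\nu)^2$ is at most both $\|\mu-\nu\|_1$ and the Kullback–Leibler divergence $D(\mu\|\nu)$.
- For every event $\mathcal E$,
$$\mu(\mathcal E)\le2\nu(\mathcal E)+2d(\mu,\nu)^2.\tag{1}$$

Let $H$ be admissible on $[v]$, with fractional perfect matching $w$. Note that $\sum_ew_e=v/r$. Let $V$ be finite, and let $\Omega\subseteq V^r$ be invariant under permuting coordinates. Tuples in $\Omega$ may have repeated entries.

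A *homomorphism* is a map $[v]\to V$ sending every edge to a tuple in $\Omega$. Assume that one exists, and write their number as
$$|\Omega|^{v/r}e^{-\eta}.$$
Let $X=(X_1,\dots,X_v)$ be a uniformly random homomorphism. Put $P=U_\Omega$, let $P_j$ be its marginal on any $j$ coordinates, and put
$$\epsilon_e=D(X_e\|P)=\log|\Omega|-\mathsf H(X_e)\ge0.$$
Here $\mathsf H$ denotes entropy, and $\mathsf I$ will denote mutual information.

The fractional form of Shearer's inequality states that $\mathsf H(X_A\mid Z)\le\sum_ew_e\mathsf H(X_{e\cap A}\mid Z)$ for every $A\subseteq[v]$ and every random variable $Z$. Applying it to both terms of $\mathsf H(X)=\mathsf H(X_A)+\mathsf H(X_{[v]\setminus A}\mid X_A)$ gives
$$\mathsf H(X)\le\sum_ew_e\big(\mathsf H(X_{e\cap A})+\mathsf H(X_{e\setminus A}\mid X_A)\big).$$
Equivalently, for every $A\subseteq[v]$,
$$\sum_ew_e\Big(\epsilon_e+\mathsf I(X_{e\setminus A};X_{A\setminus e}\mid X_{e\cap A})\Big)\le\eta.\tag{2}$$
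In particular $\eta\ge0$.

**Lemma 4.** *There is $K\subseteq V$ with $|\Omega\triangle K^r|\le C_0\eta|\Omega|$, where $C_0$ depends only on $r$.*

*Proof.* We first find $1\le a<r$ such that
$$\gamma:=d(P,P_a\otimes P_{r-a})=O(\sqrt\eta).\tag{3}$$

*Case 1: $H$ has no perfect matching.* The edges of weight greater than $1/2$ are disjoint, so they miss some vertex $u$. By (2), some edge $f\ni u$ has $\epsilon_f\le\eta$. The other edges at $u$ have total weight at least $1/2$. Hence there is a set $B$ with $u\in B\subsetneq f$ such that the edges $e$ with $e\cap f=B$ have total weight at least $2^{-r}$.

Put $A=f\setminus B$. Each of these edges misses $A$ and contains $B$, so (2) gives $\mathsf I(X_B;X_A)\le2^r\eta$. Thus $X_f$ is within distance $\sqrt{2^r\eta}$ of $X_A\otimes X_B$. It is also within $\sqrt\eta$ of $P$. This gives (3) with $a=|A|$.

*Case 2: $H$ has a perfect matching $M$.* There is an edge $f\notin M$, and $M$ cuts it into blocks of sizes $a_1,\dots,a_s$, where $2\le s\le r$. Map the edges of $M$ independently and uniformly into $\Omega$. The result is a homomorphism with probability $e^{-\eta}$. Hence $\nu=P_{a_1}\otimes\dots\otimes P_{a_s}$ satisfies $\nu(\Omega)\ge1-\eta$.

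Define a bijection $\sigma$ of $(V^r)^s$ as follows: the $j$th block of the $i$th output tuple is the $j$th block of the $(i+j)$th input tuple, with indices modulo $s$. If the input is uniform on $\Omega^s$, each output tuple has law $\nu$. Therefore $|\sigma(\Omega^s)\setminus\Omega^s|\le s\eta|\Omega|^s$, and so
$$\|U_{\sigma(\Omega^s)}-U_{\Omega^s}\|_1\le2s\eta.$$
Projecting to the first tuple gives $d(\nu,P)^2\le2r\eta$. Projecting further to the last $s-1$ blocks shows that $P_{r-a_1}$ is within $\sqrt{2r\eta}$ of $P_{a_2}\otimes\dots\otimes P_{a_s}$. This gives (3) with $a=a_1$.

We now deduce the lemma from (3). Taking marginals gives $d(P_{i+j},P_i\otimes P_j)\le\gamma$ for $1\le i\le a$ and $1\le j\le r-a$. Every integer from $2$ to $r$ is such a sum $i+j$. By induction, $d(P_l,P_1^{\otimes l})\le(l-1)\gamma$ for $1\le l\le r$.

In particular $d(P,P_{r-1}\otimes P_1)\le2r\gamma$. The square of this distance is the $P_{r-1}$-average of $d(U_{\Omega_z},P_1)^2$, where $\Omega_z=\{y:(z,y)\in\Omega\}$. So some fibre $K=\Omega_z$ has $d(U_K,P_1)\le2r\gamma$. Consequently
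$$\zeta:=d(U_\Omega,U_{K^r})^2=O(\eta).$$
By the definition of $d$,
$$\zeta\ge\frac{|\Omega\setminus K^r|}{|\Omega|}+\frac{|K^r\setminus\Omega|}{|K^r|}.$$
If $\zeta\le1/2$, then $|K^r|\le2|\Omega|$, and so $|\Omega\triangle K^r|\le2\zeta|\Omega|$. If $\zeta>1/2$, the same bound holds with $K$ replaced by $\emptyset$. ∎

**Lemma 5.** *Let $\emptyset\ne K\subseteq V$ and $\rho=d(P,U_{K^r})$. For every $S\subseteq[v]$,*
$$d(X_S,U_{K^S})\le|S|(3\sqrt\eta+2\rho).$$

*Proof.* Write $U^S$ for $U_{K^S}$. We use induction on $|S|$. Let $S=A\cup\{u\}$ with $u\notin A$. The weights at $u$ sum to $1$, so by (2) some edge $e\ni u$ satisfies
$$\epsilon_e+\mathsf I(X_u;X_{A\setminus B}\mid X_B)\le\eta,\qquad\text{where }B=e\cap A.$$
Let $T$ be the kernel that appends coordinate $u$ using the conditional law of $X_u$ given $X_B$, defined arbitrarily on null events. Then
$$d(X_S,TX_A)\le\sqrt\eta,\qquad d(TX_A,TU^A)=d(X_A,U^A).$$
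Since $T$ looks only at $B$, and $TX_B=X_{B\cup\{u\}}$, we also have
$$d(TU^A,U^S)=d(TU^B,U^{B\cup\{u\}})\le d(U^B,X_B)+d(X_{B\cup\{u\}},U^{B\cup\{u\}}).$$
The right side is at most $2d(X_e,U^e)\le2(\sqrt\eta+\rho)$. The triangle inequality completes the induction. ∎

## 3. Proof of Theorem 1

An extreme point of the polytope of fractional perfect matchings has at most $v$ edges in its support. If this support is a matching, add one more edge of $H$ to it. In either case we obtain a spanning admissible subhypergraph. Deleting edges of $H$ cannot decrease $\operatorname{emb}(H,G)$, so we may assume that
$$\sum_ud_u\le r(v+1).\tag{4}$$

Put $\delta=\operatorname{dist}(G)/m\le1$. Take $c$ small and $C$ large in terms of $r$, and suppose for a contradiction that
$$\operatorname{emb}(H,G)>(x)_ve^{-c\delta}.\tag{5}$$
Since $(x)_v\ge x^ve^{-v^2/x}$, this implies $\operatorname{emb}(H,G)\ge x^ve^{-c-1/C}$.

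**Step 1: adding degenerate tuples.** Let $\Omega_0$ be the set of the $(x)_r$ ordered edges of $G$. If the injective tuples of a set $\Omega$ are exactly those in $\Omega_0$, then
$$|\Omega\triangle K^r|\ge\delta\,(x)_r\quad\text{for every }K\subseteq V(G).\tag{6}$$
Lemma 4 applied to $\Omega_0$ therefore gives $\delta\le C_0(c+1/C)\le1/2$.

Let $K$ attain $\operatorname{dist}(G)$, and put $k=|K|$. Then $|(k)_r-(x)_r|\le\delta(x)_r$, so $k\ge x/2$ and $k=x(1+O(\delta))$. Define
$$\Omega=\Omega_0\cup\{\text{non-injective tuples in }K^r\}.$$
The polynomial $q(y)=y^r-(y)_r$ has degree $r-1$, so
$$|\Omega|=x^r+q(k)-q(x)=x^r\big(1+O(\delta/x)\big).\tag{7}$$

From now on, $\eta$ and $X$ refer to this $\Omega$. Since $|\Omega|\le2(x)_r$, Lemma 4 and (6) give
$$\delta\le2C_0\eta.\tag{8}$$
Also $|\Omega\triangle K^r|=\delta(x)_r$, so $d(P,U_{K^r})^2\le\|P-U_{K^r}\|_1=O(\delta)$. By Lemma 5, (1) and (8), for $S\subseteq[v]$,
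$$\Pr(X_S\notin K^S)=O(\eta)\ \text{ if }|S|\le r,\qquad \Pr(X_S\notin\Omega)=O(\eta)\ \text{ if }|S|=r.\tag{9}$$

**Step 2: switching.** Let $\mathcal H_j$ be the set of homomorphisms that are injective on $[j]$, and put $h_j=|\mathcal H_j|$. Then $h_v=\operatorname{emb}(H,G)$, and by (7),
$$h_1=x^v\exp\big(-\eta+O(\delta v/x)\big).$$
By (5) and the choice of $c$ and $C$, we have $h_j\ge h_v\ge h_1/2$ for every $j$.

Fix $1\le j<v$ and put $u=j+1$. For a homomorphism $\phi$ and $i\le j$, let $\phi^i$ be obtained from $\phi$ by changing its value at $u$ to $\phi(i)$. Call $(\phi,i)$ *good* if $\phi(u)\in K$ and $\phi^i$ is a homomorphism.

For each $i$, the pair $(X,i)$ fails to be good with probability $O(d_u\eta)$. To see this, apply (9) to $\{u\}$ and consider each edge $e\ni u$.

- If $i\notin e$, we need $X_{(e\setminus\{u\})\cup\{i\}}\in\Omega$.
- If $i\in e$, the new image of $e$ is non-injective, so it suffices that $X_{e\setminus\{u\}}$ lies in $K^{r-1}$.

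Each of these conditions fails with probability $O(\eta)$, by (9).

Since $h_1\le2h_j$, there are at least $jh_j(1-O(d_u\eta))$ good pairs with $\phi\in\mathcal H_j$. For each of them, $\phi^i\in\mathcal H_j\setminus\mathcal H_{j+1}$. Each element of this set arises from at most $k$ good pairs, since it determines $i$ and only $\phi(u)\in K$ is unknown. Hence
$$k(h_j-h_{j+1})\ge jh_j\big(1-O(d_u\eta)\big),$$
and so
$$\frac{h_{j+1}}{h_j}\le\Big(1-\frac jk\Big)\exp\big(O(d_u\eta v/x)\big).$$

Multiply over $j$ and use (4). Since $\prod_{j<v}(1-j/k)=x^{-v}(x)_v\exp(O(\delta v^2/x))$, we obtain from (8) that
$$\operatorname{emb}(H,G)\le(x)_v\exp\big(-\eta+O(\eta v^2/x)\big)\le(x)_ve^{-\eta/2}\le(x)_ve^{-\delta/(4C_0)}.$$
For $c\le1/(4C_0)$ this contradicts (5). ∎

## 4. Proof of Theorem 3

Implied constants may now depend on $H$. If the theorem failed, there would be a sequence of counterexamples with $n\to\infty$. By passing to a subsequence, it suffices to treat extremal graphs $G$ along a sequence on which $t/n\to\tau\in[0,1]$.

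Let $H$ have $L$ leaves and $\kappa$ components isomorphic to $K_2$. No two leaves share a neighbour, because the edge at a leaf has weight $1$ in a fractional perfect matching. Put
$$\psi(p)=\sum_up^{d_u}.$$
This function is strictly convex on $[0,1]$, with $\psi(1)=v$, $\psi'(0)=L$ and $\psi'(1)=2e(H)$.

### 4.1. Preliminaries

Write $m=\binom x2$, so that $x=n+O(t/n)$ and $x\le n+1$. The number $\operatorname{emb}(H,Q_m)$ is at least $(n)_v$, and at least $(n+1)_v-O((n-t)n^{v-2})$. By Theorem 1, there is therefore a set $K$ for which $Z=E(G)\triangle\binom K2$ satisfies
$$|Z|=O(\min\{t,n-t\}).\tag{10}$$
Thus $|K|=n+O(1)$ and $|V(G)|=O(n)$. We will often use the consequence that any $j$ given vertices lie in the image of $O(n^{v-j})$ embeddings.

The *value* of a pair $yz$ is the number of embeddings into $G+yz$ that use $yz$, divided by $n^{v-2}$. Here $z$ may be a new vertex. Two distinct pairs are used together by only $O(n^{v-3})$ embeddings. So extremality gives the following.

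**Exchange rule.** *The value of any edge is at least the value of any non-edge, minus $o(1)$.*

Suppose that $|V(G)|=(1+o(1))n$, and that some set $A$ of $(1+o(1))n$ vertices spans only $o(n)$ non-edges. Then:

- **(V1)** If $y\in A$ and $z$ has $(p+o(1))n$ neighbours in $A$, then $yz$ has value $\psi'(p)+o(1)$.
- **(V2)** A pair with an end of degree $o(n)$ has value at most $L+o(1)$. If both ends have degree $o(n)$, its value is at most $2\kappa+o(1)$.

For (V1), choose the preimage $u$ of $z$, and one of its $d_u$ neighbours as the preimage of $y$. A random placement of the other vertices succeeds with probability $p^{d_u-1}+o(1)$. For (V2), only $o(n^{v-2})$ of the embeddings using the pair map a non-leaf to an end of degree $o(n)$.

If $\tau\in\{0,1\}$, then $|Z|=o(n)$ and we may take $A=K$. Since $\psi'(1)>L$, the exchange rule shows that $G$ cannot have both a non-edge inside $K$ and an edge not inside $K$. Counting edges gives
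$$G\supseteq K_n\ \text{ if }\tau=0,\qquad G\subseteq K_{n+1}\ \text{ if }\tau=1.\tag{11}$$

### 4.2. The case $0<\tau<1$

We show that $G=Q_m$. Let $B$ be the set of vertices lying in at least $n^{3/4}$ pairs of $Z$, so that $|B|=O(n^{1/4})$. Put $K'=K\setminus B$, $k=|K'|=n+O(n^{1/4})$ and $W=V(G)\setminus K'$.

Let $f$ be the number of non-edges in $K'$, and let $h$ be the number of edges in $W$. Both are $O(n)$. For $z\in W$, put $a_z=|N(z)\cap K'|/k$. Only $O(n^{5/4})$ edges meet $W$, so $\sum_za_z=O(n^{1/4})$. Counting edges gives
$$\tau=k-n+\frac{h-f}n+\sum_{z\in W}a_z+o(1).\tag{12}$$

We bound the embeddings according to the number of vertices they map into $W$.

*No vertex.* The non-edges in $K'$ form $O(n^{7/4})$ intersecting pairs and $O(n^2)$ disjoint pairs. By Bonferroni's inequality, the number of these embeddings is at most
$$(n)_v+n^{v-1}\big(v(k-n)-2e(H)f/n+o(1)\big).$$

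*One vertex.* There are at most $k^{v-1}\sum_z\psi(a_z)=n^{v-1}\big(\sum_z\psi(a_z)+o(1)\big)$ of these.

*At least two vertices.* The image edges meeting $W$ contain two disjoint edges, or form a triangle, or form a star. The first possibility contributes $O(n^{5/2}n^{v-4})$. The second contributes $O(n^{15/8}n^{v-3})$, since $M$ edges span $O(M^{3/2})$ triangles. Both bounds are $o(n^{v-1})$.

In the star case, since leaves have distinct neighbours, exactly two vertices of $H$ map into $W$: a leaf and its neighbour. The edges inside $B$ contribute $O(n^{1/2}n^{v-2})$ in total. Every other edge in $W$ has an end of degree less than $n^{3/4}$, and so contributes at most $(L+o(1))n^{v-2}$. The total is at most $n^{v-1}(Lh/n+o(1))$.

On the other hand,
$$\operatorname{emb}(H,G)\ge\operatorname{emb}(H,Q_m)=(n)_v+(\psi(\tau)+o(1))n^{v-1}.$$
Put $\chi(p)=vp-\psi(p)$. Combining these bounds with (12) gives
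$$(2e(H)-v)\frac fn+(v-L)\frac hn+\sum_z\chi(a_z)\le\chi(\tau)+o(1).\tag{13}$$

The function $\chi$ is strictly concave on $[0,1]$ and vanishes at both ends. Regard it as a function on $\mathbb R/\mathbb Z$. Then $\chi(p+p')\le\chi(p)+\chi(p')$, with strict inequality when $p,p'\ne0$. For $p+p'\le1$ this follows from concavity and $\chi(0)=0$. Otherwise apply the same argument to $\chi(1-\cdot)$.

Form a list in $\mathbb R/\mathbb Z$ consisting of the numbers $a_z$, $h$ copies of $1/n$, and $f$ copies of $-1/n$. By (12), its sum is $\tau+o(1)$. Since $\chi'(0)=v-L$ and $-\chi'(1)=2e(H)-v$, inequality (13) says that its $\chi$-values sum to at most $\chi(\tau)+o(1)$.

Every partial sum $s$ therefore satisfies $\chi(s)+\chi(\tau-s)\le\chi(\tau)+o(1)$. By strict subadditivity and compactness, $s$ is within $o(1)$ of $0$ or of $\tau$. The partial sums start at $0$ and end near $\tau$, so some single term equals $\tau+o(1)$. This term must be some $a_{z_0}$, and the $\chi$-values of the other terms then sum to $o(1)$. As $\chi(p)\ge2\chi(1/2)\min\{p,1-p\}$, we get
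$$f,h=o(n),\qquad\sum_{z\ne z_0}\min\{a_z,1-a_z\}=o(1).$$

Let $A$ consist of $K'$ and the $O(n^{1/4})$ vertices $z\ne z_0$ with $a_z>1/2$. Then $A$ spans $o(n)$ non-edges, $z_0$ has $(\tau+o(1))n$ neighbours in $A$, and only $o(n)$ edges are not contained in $A\cup\{z_0\}$. Counting edges gives $|A|=n$.

By (V1), there are both edges and non-edges between $z_0$ and $A$ of value $\psi'(\tau)+o(1)$. Since $L<\psi'(\tau)<\psi'(1)$, the exchange rule shows that $A$ is a clique and that every edge lies in $A\cup\{z_0\}$. Thus $G=Q_m$.

### 4.3. The case $\tau=1$

By (11), $G=K_{n+1}-F$, where $s=|F|=n-t=o(n)$. For a set $S$ of pairs, let $\mu(S)$ be $(-1)^{|S|}$ times the number of embeddings into $K_{n+1}$ that use every pair in $S$. By inclusion–exclusion, $\operatorname{emb}(H,G)=\sum_{S\subseteq F}\mu(S)$. For a star with $i\ge1$ edges, $\mu$ equals
$$\mu_i=(-1)^i\sum_u(d_u)_i(n-i)_{v-1-i},$$
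which is zero for $i>\Delta(H)$. Since $Q_m$ is $K_{n+1}$ minus a star,
$$\operatorname{emb}(H,Q_m)-\operatorname{emb}(H,G)=\sum_{\substack{S\subseteq F,\ |S|\ge2\\ S\text{ not a star}}}\big(\mu_{|S|}-\mu(S)\big).\tag{14}$$

Suppose that $F$ has $q\ge1$ pairs of disjoint edges. Each $S$ in (14) contains such a pair or is a triangle. Each triangle in $F$ has a side belonging to such a pair, because $F$ has a further edge. Hence (14) has $O(qs^{i-2})$ terms with $|S|=i$, and exactly $q$ with $|S|=2$. As $\mu_2=\Theta(n^{v-3})$ is positive, the terms $\mu_{|S|}$ sum to $(1+o(1))q\mu_2$.

Triangles have $\mu(S)\le0$, and the other sets have total $\sum|\mu(S)|=O(qn^{v-4})$. So (14) is positive, contradicting extremality.

Thus $F$ is a star or a triangle. If $H$ contains $N_3$ triangles, then for $t=n-3$ equation (14) gives
$$\operatorname{emb}(H,Q_m)-\operatorname{emb}(H,T_n)=6N_3(n-2)_{v-3}-\sum_u(d_u)_3(n-3)_{v-4}.$$
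This is positive if $N_3>0$. If $N_3=0$, it is negative when $\Delta(H)\ge3$ and zero when $\Delta(H)=2$.

This proves (a) and (e), and also (b)–(d) when $\tau>0$.

### 4.4. The case $\tau=0$

By (11), $G$ consists of a clique $K$ of order $n$ and a set $E$ of $t=o(n)$ further edges. Call the vertices not in $K$ *outer*. Write $E=I\cup J$, where edges of $I$ have one outer end and edges of $J$ have two.

For $S\subseteq E$, let its *weight* $\omega(S)$ be the number of embeddings whose image meets $E$ in exactly $S$. Then $\operatorname{emb}(H,G)=\sum_{S\subseteq E}\omega(S)$. In an embedding counted by $\omega(S)$, each outer vertex of $S$ has the same degree in $S$ as its preimage has in $H$.

A *fan* is a set of edges of $I$ with a common outer end. If $H$ has $\ell_i$ vertices of degree $i$, then a fan with $i$ edges has weight $\omega_i=\ell_i\,i!\,(n-i)_{v-1-i}$. Put
$$g(s)=\sum_{i\ge2}\binom si\omega_i,\qquad\text{so that}\qquad\operatorname{emb}(H,Q_m)=(n)_v+t\omega_1+g(t).$$

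**Proof of (b).** Here $\omega_1=0$. If $t<\delta(H)$, no embedding uses an outer vertex, and $Q_m$ is extremal. Assume that $t\ge\delta(H)\ge2$, so $g(t)>0$.

Let $z_0$ be an outer vertex of maximum degree, and write this degree as $t-j$. At most $2j$ other outer vertices have degree at least $2$, and vertices of degree $1$ are never used. So an outer vertex $z$ is used by at most
$$\sum_u(\deg z)_{d_u}(n+2j-d_u)_{v-1-d_u}\le\big(1+O(j/n)\big)g(\deg z)$$
embeddings. Let $p$ be the proportion of pairs of edges of $E$ that share an outer vertex. For $i\ge2$ we have $\sum_z\binom{\deg z}i\le p\binom ti$, the sum being over outer vertices. Therefore
$$\operatorname{emb}(H,G)-(n)_v\le\big(1+O(j/n)\big)\,p\,g(t).\tag{15}$$

Suppose that $p<1$, so $j\ge1$. We claim that $1-p\ge j/(55t)$. For $t\le11$ this holds because $\binom t2\le55$. For $t\ge12$ there are two cases.

- If $t-j<t/4$, each edge shares an outer vertex with fewer than $t/2-2$ others, so $p\le1/2$.
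- Otherwise, each edge avoiding $z_0$ meets at most two edges at $z_0$. This gives at least $j(t-j-2)\ge jt/12$ disjoint pairs.

The claim follows. Since $t=o(n)$, the right side of (15) is then less than $g(t)$, a contradiction.

So $p=1$, and $E$ is a triangle of outer vertices or a star with an outer centre. Such a triangle can be used only by triangle components of $H$, of which there are at most $\ell_2/3$. It therefore contributes at most $2\ell_2(n)_{v-3}<g(3)$. A star contributes $g(|I|)$, which is less than $g(t)$ unless $E=I$. Hence $G=Q_m$.

**Proof of (c).** Here $L>2\kappa$. By (V1) and (V2), a new pendant edge at $K$ has value $L+o(1)$, while an edge of $J$ has value at most $2\kappa+o(1)$. So $J=\emptyset$, and we may assume $t\ge2$.

Let $d$ be the least degree of a non-leaf of $H$. Since leaves have distinct neighbours, a set $S$ with $|S|\ge2$ and positive weight is one of the following:

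- a matching;
- a fan with at least $d$ edges;
- a *mixed* set, which contains a fan with $d$ edges and an edge with a different outer end.

Put $\alpha=g(t)$, and define $\beta$ by $\operatorname{emb}(H,R_m)=(n)_v+t\omega_1+\beta$. Order $E$ uniformly at random. Let $p_i$ be the probability that the first $i$ edges form a fan, with $p_i=0$ for $i>t$. The matchings in the list have total weight at most $(1-p_2)\beta$, and the fans have total weight at most $p_d\alpha$.

Mixed sets exist only if $t>d$, and then $\alpha$ is at least a constant multiple of $t^dn^{v-1-d}$. There are $(t)_{d+1}(p_d-p_{d+1})$ ways to choose an ordered fan with $d$ edges and an edge with a different outer end. Each choice spans at least $d+2$ vertices. Also $p_d-p_{d+1}\le p_{d-1}-p_d$, as one sees by ignoring the first edge. So the mixed sets have total weight at most
$$O(t^{d+1}n^{v-d-2})(p_{d-1}-p_d)\le\tfrac12(p_{d-1}-p_d)\alpha.$$
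It follows that
$$\operatorname{emb}(H,G)-(n)_v-t\omega_1\le(1-p_2)\beta+p_d\alpha+\tfrac12(p_{d-1}-p_d)\alpha.$$
If $d\ge3$, the right side is at most $(1-p_2)\beta+p_2\alpha\le\max\{\alpha,\beta\}$. If $d=2$, then $\beta=O(t^2n^{v-4})\le\alpha/2$, and the right side is at most $\alpha$. This proves (c).

**Proof of (d).** Assume that $i=|I|\ge1$. We must show that $G=Q_m$.

An edge of $I$ has weight $\omega_1=2\kappa(n-1)_{v-2}$. An edge of $J$ has weight $2\kappa(n)_{v-2}=\omega_1+\theta$, where $\theta=\Theta(n^{v-3})$ is positive. All leaves lie in $K_2$ components, so a larger set of positive weight is a fan, is a triangle, or contains two disjoint edges.

A triangle has an outer vertex, whose preimage has degree $2$. So its weight is at most $2\ell_2n^{v-3}=(1+o(1))\omega_2$. A triangle in $E$ has at most one vertex in $K$, so no two of its edges form a fan.

We first bound the weight of the sets with at least two edges that meet $I$. A triangle meeting $I$ is determined by its two edges in $I$, which do not form a fan. Hence fans and such triangles together weigh at most $(1+o(1))g(i)$.

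If a set meets $I$ and contains two disjoint edges, then it contains such a pair with one edge in $I$. This is because an edge of $I$ cannot meet two disjoint edges of $J$. These sets therefore weigh $O(itn^{v-4})=o(i\theta)$ in total.

Replacing $I$ by $i$ isolated edges does not improve $G$, so $g(i)\ge(1-o(1))i\theta$. In particular $i\ge2$. Put $\gamma=g(t)/\binom t2$. Since $g(s)/\binom s2$ is nondecreasing for $s\ge2$,
$$\gamma\ge\omega_2,\qquad\gamma\ge(2-o(1))\theta/i,\qquad\text{and hence}\quad n^{v-4}=o(\gamma).$$

Let $q$ be the number of pairs of edges of $E$ that are not fans. Then $q\ge i|J|$, and $E$ has at most $q/3$ triangles and at most $q$ disjoint pairs. Its fans with at least two edges have total weight at most $g(t)-q\gamma$. Therefore
$$\begin{aligned}\operatorname{emb}(H,G)-\operatorname{emb}(H,Q_m)&\le\theta|J|-q\gamma+(1+o(1))\frac{q\omega_2}3+O(qn^{v-4})\\&\le\Big(\frac12-1+\frac13+o(1)\Big)q\gamma.\end{aligned}$$
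Extremality forces $q=0$, so $G=Q_m$. This completes the proof of Theorem 3. ∎

**Remark.** Case (d) contains the extremal problem for small numbers of edges. Let $H=H_0\sqcup K_2$, where $H_0$ is connected and admissible with minimum degree at least $3$. Fix $t$ and let $n\to\infty$. Then $g(t)=o(\theta)$, so $Q_m$ is not extremal. For $G'$ with $t$ edges,
$$\operatorname{emb}(H,K_n\sqcup G')=(n)_v+2t(n)_{v-2}+(n)_2\operatorname{emb}(H_0,G')+O(1).$$
An explicit formula in case (d) would therefore determine $\operatorname{emb}(H_0,t)$ for every $t$, however small.
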